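\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\var}{\mathrm{Var}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Total Variation Estimates from a Single Jump]{\bfseries Total Variation Estimates for L\'evy Processes from a Single Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the total variation estimate of B\"ottcher, Schilling and Wang for L\'evy processes whose L\'evy measure dominates $|z|^{-d}f(|z|^{-2})\,dz$, with their explicit constants. The proof uses one jump that is uniformly distributed on a ball. It needs only that $f$ is nondecreasing and concave.
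\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{section1}

Let $(X_t)_{t\ge0}$ be a L\'evy process on $\R^d$ with transition function $P_t(x,\cdot)$. By the L\'evy--Khintchine formula (see \cite{SA}), $\Ee e^{i\langle\xi,X_t-X_0\rangle}=e^{-t\psi(\xi)}$ with
$$
\psi(\xi)=\frac12\langle Q\xi,\xi\rangle-i\langle b,\xi\rangle+\int_{z\ne0}\Big(1-e^{i\langle\xi,z\rangle}+i\langle\xi,z\rangle\I_{\{|z|\le1\}}\Big)\nu(dz).
$$
Here $Q$ is a covariance matrix, $b\in\R^d$, and the L\'evy measure $\nu$ integrates $1\wedge|z|^2$. Every such triplet belongs to a L\'evy process. We study how fast the process forgets its starting point, measured in the norm $\|\mu\|_{\var}=\sup_{|g|\le1}|\int g\,d\mu|$.

F.-Y.\ Wang \cite[Theorem 3.1]{W1} and Schilling and J.\ Wang \cite[Theorem 1.1]{SW} gave conditions on $\nu$ under which
\begin{equation}\label{sqrt}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le\frac{C(1+|x-y|)}{\sqrt t}.
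\end{equation}
B\"ottcher, Schilling and Wang \cite[Theorem 1.1]{BSW} improved the rate for processes with many large jumps; their result is Theorem \ref{main} below. Its hypothesis, and the integral in its conclusion, go back to the gradient estimates of \cite{W2}. The proof in \cite{BSW} has three parts. It splits off a subordinate Brownian motion as in \cite{W2}, it subordinates the reflection coupling of Brownian motions, and it takes \eqref{sqrt} from \cite{SW}, where the Mineka coupling of random walks is used.

A second route, through Fourier estimates for derivatives of densities, is described by Schilling, Sztonyk and Wang \cite[Remark 1.2]{SSW}. It gives the rate for large $t$, with unspecified constants and under additional growth conditions. Later, B\"ottcher \cite{Bo} showed that the subordinated reflection coupling is maximal, and Berger \cite{Be} treated small shifts in dimension one by unimodality and Fourier bounds. All these arguments use the combined effect of many jumps. This leads to a question: \emph{how much of the estimate is already produced by one jump?} We show that all of it is.

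Write $\omega_d=\pi^{d/2}/\Gamma(d/2+1)$ for the volume of the unit ball of $\R^d$, with $\omega_0=1$. A \emph{Bernstein function} is a smooth $f:(0,\infty)\to[0,\infty)$ with $(-1)^kf^{(k)}\le0$ for all $k\ge1$. Unless it vanishes identically, it is positive, nondecreasing and concave.

\begin{theorem}\label{main}
Let $f:(0,\infty)\to(0,\infty)$ be nondecreasing and concave, for instance a nonzero Bernstein function. Suppose that
\begin{equation}\label{lower}
\nu(dz)\ge|z|^{-d}f(|z|^{-2})\,dz.
\end{equation}
Then, for all $x,y\in\R^d$ and $t>0$,
\begin{equation}\label{bound}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le\bigg(\frac{|x-y|}{\sqrt2\,\pi}\int_0^\infty\frac{e^{-ctf(r)}}{\sqrt r}\,dr\bigg)\wedge\frac{C(1+|x-y|)}{\sqrt t}\wedge2,
\end{equation}
where $c=\omega_d\cos1/(2d)$, and $C>0$ depends only on $d$ and $f(1)$.
\end{theorem}

The case $f\equiv0$ has to be excluded, as the constant process shows. Since $\nu(\{|z|>1\})$ is finite while $\int_{|z|>1}|z|^{-d}dz=\infty$, condition \eqref{lower} forces $f(0+)=0$. By concavity, therefore, $f(r)=\int_0^rf'(s)\,ds$ and
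\begin{equation}\label{concave}
f(\theta r)\ge\theta f(r)\qquad\text{for }r>0,\ 0<\theta\le1.
\end{equation}
Both nontrivial terms in \eqref{bound} come from the following inequality. Throughout, we set
$$
a=\frac{d+2}{2}\,\omega_d,\qquad\delta=\frac{d+1}{4}\,|x-y|.
$$

\begin{proposition}\label{key}
Under the assumptions of Theorem \ref{main}, for $x\ne y$ and $t>0$,
\begin{equation}\label{keybound}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le\delta\int_0^{1/\delta^2}\frac{e^{-atf(r)}}{\sqrt r}\,dr.
\end{equation}
\end{proposition}

\begin{example}
Let $\nu(dz)\ge\gamma|z|^{-d-\alpha}dz$ with $\gamma>0$ and $0<\alpha<2$. Taking $f(r)=\gamma r^{\alpha/2}$ in \eqref{keybound} gives
$$
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le\frac{(d+1)\,\Gamma(1+1/\alpha)}{2}\,\frac{|x-y|}{(a\gamma t)^{1/\alpha}}.
$$
The order $t^{-1/\alpha}$ is attained by the isotropic stable process, see \cite[Example 2.3]{BSW}.
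\end{example}

The idea of the proof is that $\nu$ dominates a mixture of uniform laws on centred balls. Among the jumps drawn from this mixture up to time $t$, we keep the one drawn from the largest ball and condition on everything else. What is left is the overlap of two balls of equal radius.

The ingredients are classical. Writing a unimodal law as a mixture of uniform laws is due to Khintchine (see \cite[Section V.9]{F}), and Wilson \cite{Wi} used such mixtures to couple translates of a law. A compound Poisson part is split off in \cite{W1,SW}. Breton \cite{Br} derives regularity of the law of a shot noise series from its first term, by conditioning. Our contribution is the mixture in Lemma \ref{mixture} and the observation that its largest ball yields all of \eqref{bound}.

Proposition \ref{key} is proved in Section \ref{section2} and Theorem \ref{main} in Section \ref{section3}. The only result on L\'evy processes that we use is the L\'evy--Khintchine formula stated above.

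\section{Jumps Uniformly Distributed on Balls}\label{section2}

In this section $x\ne y$ are fixed, $f$ and $\nu$ are as in Theorem \ref{main}, and $U$ is uniformly distributed on the unit ball $B\subset\R^d$. We first measure the effect of one uniform jump.

\begin{lemma}\label{ball}
Let $r>0$ and $Z=U/\sqrt r+W$, where $W$ is independent of $U$. Then
$$
\|\Pp(x+Z\in\cdot)-\Pp(y+Z\in\cdot)\|_{\var}\le2\delta\sqrt r.
$$
\end{lemma}

\begin{proof}
By conditioning on $W$ we may take $W=0$. After scaling, the left side equals $2\operatorname{vol}(B\setminus(B+h))/\omega_d$ with $h=\sqrt r\,(y-x)$. A line parallel to $h$ meets $B\setminus(B+h)$ in a set of length at most $|h|$, so this volume is at most $\omega_{d-1}|h|$. It remains to note that
\[
\frac{\omega_d}{\omega_{d-1}}=2\int_0^1(1-s^2)^{(d-1)/2}ds\ge2\int_0^1(1-s)^{(d-1)/2}ds=\frac4{d+1}.\qedhere
\]
\end{proof}

Next we find such jumps in $\nu$.

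\begin{lemma}\label{mixture}
We have $\displaystyle\nu(dz)\ge a\int_0^\infty\Pp\big(U/\sqrt r\in dz\big)f'(r)\,dr$.
\end{lemma}

\begin{proof}
Put $s=|z|^{-2}$. The density of $U/\sqrt r$ at $z$ is $\omega_d^{-1}r^{d/2}\I_{\{r\le s\}}$, so the right side has density $\frac{d+2}2\int_0^sr^{d/2}f'(r)\,dr$. Integrate by parts and use $f(r)\ge rf(s)/s$, which is \eqref{concave}:
$$
\int_0^sr^{d/2}f'(r)\,dr=s^{d/2}f(s)-\frac d2\int_0^sr^{d/2-1}f(r)\,dr\le\frac2{d+2}\,s^{d/2}f(s).
$$
Since $s^{d/2}f(s)=|z|^{-d}f(|z|^{-2})$, the claim follows from \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $L=1/\delta^2$. Take independent random variables $N$, $V_i$, $U_i$ $(i\ge1)$, where $N$ is Poisson with mean $atf(L)$, each $V_i$ has density $f'/f(L)$ on $(0,L)$, and each $U_i$ is a copy of $U$. Then $\sum_{i=1}^NU_i/\sqrt{V_i}$ has the law at time $t$ of the compound Poisson process with L\'evy measure
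$$
\nu_0(dz)=a\int_0^L\Pp\big(U/\sqrt r\in dz\big)f'(r)\,dr.
$$
By Lemma \ref{mixture}, $\nu-\nu_0$ is a L\'evy measure. Hence, by the L\'evy--Khintchine formula, $X_t-X_0$ has the law of
$$
Z=\sum_{i=1}^N\frac{U_i}{\sqrt{V_i}}+W
$$
for some $W$ independent of all the other variables. Set $M=\min\{L,V_1,\dots,V_N\}$. For $0<r<L$,
$$
\Pp(M>r)=\Ee\Big[\big(1-f(r)/f(L)\big)^N\Big]=e^{-atf(r)}.
$$

Now condition on $N$ and $(V_i)_{i\ge1}$. If $N\ge1$, one summand of $Z$ is $U_j/\sqrt M$ for a fixed index $j$, and it is independent of the other summands. By Lemma \ref{ball}, the conditional laws of $x+Z$ and $y+Z$ are at distance at most $2\delta\sqrt M$. This also holds if $N=0$, since then $2\delta\sqrt M=2$. Averaging gives
\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le2\delta\,\Ee\sqrt M=\delta\int_0^L\frac{\Pp(M>r)}{\sqrt r}\,dr,
\]
which is \eqref{keybound}.
\end{proof}

\section{Proof of Theorem \ref{main} and an Extension}\label{section3}

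To pass from \eqref{keybound} to \eqref{bound} we need only \eqref{concave}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be the left side of \eqref{bound}. Clearly $D\le2$, and we may assume $x\ne y$.

For the first term, put $\theta=c/a=\cos1/(d(d+2))<1$, so that $af(\theta r)\ge cf(r)$. Extending the integral in \eqref{keybound} to $(0,\infty)$ and substituting $\theta r$ for $r$, we get
$$
D\le\delta\sqrt\theta\int_0^\infty\frac{e^{-ctf(r)}}{\sqrt r}\,dr.
$$
This suffices, because $\cos1<3/5$ and $\pi^2<10$ give
$$
\frac{\delta^2\theta}{|x-y|^2}=\frac{\cos1}{16}\Big(1+\frac1{d(d+2)}\Big)\le\frac{\cos1}{12}<\frac1{2\pi^2}.
$$

For the second term, we have $f(r)\ge\delta^2rf(\delta^{-2})$ for $r\le\delta^{-2}$, and $f(\delta^{-2})\ge(1\wedge\delta^{-2})f(1)$. As $\int_0^\infty r^{-1/2}e^{-\lambda r}dr=\sqrt{\pi/\lambda}$, inequality \eqref{keybound} yields
$$
D\le\sqrt{\frac{\pi}{atf(\delta^{-2})}}\le(1\vee\delta)\sqrt{\frac{\pi}{atf(1)}}.
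$$
Since $1\vee\delta\le d(1+|x-y|)$, we can take $C=d\sqrt{\pi/(af(1))}$.
\end{proof}

\begin{remark}
(i) In \cite{SW} the rate $t^{-1/2}$ comes from the central limit theorem. Here one jump is enough because \eqref{lower} and \eqref{concave} imply $\nu(dz)\ge f(1)|z|^{-d-2}dz$ for $|z|\ge1$, so that jumps of size $\sqrt t$ occur within a time of order $t$. Our argument does not recover \eqref{sqrt} for processes with bounded jumps, which lie outside Theorem \ref{main}. It also works at a fixed time, and does not construct the Markov couplings of \cite[Section 2]{BSW}.

(ii) The proof above avoids two steps in the arXiv version of \cite{BSW} that need repair. The proof of Theorem 2.1 there takes $\int_0^\infty r^{-1/2}e^{-r}dr$ to be $\sqrt{2\pi}$. With the correct value $\sqrt\pi$, it gives the factor $1/\pi$ instead of $1/(\sqrt2\,\pi)$. Also, the remainder left after splitting off the subordinate Brownian motion is described by a jump measure that depends on $\xi$, so a further argument is needed to see that it is a L\'evy process. Our proof shows that \cite[Theorem 1.1]{BSW} nevertheless holds with the constants stated there.
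\end{remark}

We close with the version for L\'evy measures that charge the coordinate axes. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$.

\begin{theorem}\label{axes}
Let $f_1,\dots,f_d:(0,\infty)\to(0,\infty)$ be nondecreasing and concave. Suppose that, for all Borel sets $A$,
$$
\nu(A)\ge\sum_{i=1}^d\int_{\R}\I_A(ue_i)\,|u|^{-1}f_i(u^{-2})\,du.
$$
Then there is $C>0$ such that, for all $x,y\in\R^d$ and $t>0$, the distance $\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}$ is at most
$$
2\wedge\sum_{i=1}^d\bigg[\bigg(\frac{|x_i-y_i|}{\sqrt2\,\pi}\int_0^\infty\frac{e^{-(\cos1)tf_i(r)}}{\sqrt r}\,dr\bigg)\wedge\frac{C(1+|x_i-y_i|)}{\sqrt t}\bigg].
$$
\end{theorem}

Since $\omega_d\le2d$, we have $\cos1\ge c$, so this contains \cite[Theorem 3.2]{BSW}.

\begin{proof}
Change one coordinate at a time. By the triangle inequality, it is enough to bound the distance by the $i$th summand when $x-y$ is a multiple of $e_i$. By the L\'evy--Khintchine formula, $X_t-X_0$ has the law of $Y_te_i+W$, where $Y$ is a real L\'evy process with L\'evy measure $|u|^{-1}f_i(u^{-2})\,du$ and $W$ is independent of $Y$. Condition on $W$ and apply Theorem \ref{main} to $Y$; in dimension one, $c=\cos1$.
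\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} Berger, D.: On the integral modulus of infinitely divisible distributions, arXiv:1805.01641.

\bibitem{Bo} B\"ottcher, B.: Markovian maximal coupling of Markov processes, arXiv:1710.09654.

\bibitem{BSW} B\"ottcher, B., Schilling, R.L. and Wang, J.: Constructions of coupling processes for L\'evy processes, \emph{Stochastic Process. Appl.} \textbf{121} (2011), 1201--1216; arXiv:1009.5511.

\bibitem{Br} Breton, J.-C.: Regularity of the laws of shot noise series and of related processes, arXiv:0910.0156.

\bibitem{F} Feller, W.: \emph{An Introduction to Probability Theory and Its Applications}, Vol.\ II, 2nd ed., Wiley, New York, 1971.

\bibitem{SA} Sato, K.: \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, Cambridge, 1999.

\bibitem{SSW} Schilling, R.L., Sztonyk, P. and Wang, J.: Coupling property and gradient estimates of L\'evy processes via the symbol, \emph{Bernoulli} \textbf{18} (2012), 1128--1149; arXiv:1011.1067.

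\bibitem{SW} Schilling, R.L. and Wang, J.: On the coupling property of L\'evy processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{47} (2011), 1147--1159; arXiv:1006.5288.

\bibitem{W1} Wang, F.-Y.: Coupling for Ornstein--Uhlenbeck processes with jumps, \emph{Bernoulli} \textbf{17} (2011), 1136--1158; arXiv:1002.2890.

\bibitem{W2} Wang, F.-Y.: Gradient estimate for Ornstein--Uhlenbeck jump processes, \emph{Stochastic Process. Appl.} \textbf{121} (2011), 466--478; arXiv:1005.5023.

\bibitem{Wi} Wilson, D.B.: Layered multishift coupling for use in perfect sampling algorithms (with a primer on CFTP), in: \emph{Monte Carlo Methods}, Fields Inst. Commun. \textbf{26}, Amer. Math. Soc., Providence, 2000.

\end{thebibliography}

\end{document}
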